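\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\st}{\tilde s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Abelian subgroups do not detect\\ the stable cohomology of the Monster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degree two, the stable cohomology of a finite simple group is detected by its abelian subgroups. We prove that this fails in degree three. Twelve times the moonshine anomaly vanishes on every abelian subgroup of the Monster but is stably nonzero. It has a nonzero residue in the Bogomolov multiplier of the centralizer of an element of order $8$.
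\end{abstract}

\section*{Introduction}

A standard way to study the cohomology of a finite group $G$ is to restrict it to abelian subgroups. In ordinary cohomology this already loses information for the quaternion group. The method works much better for the part of the cohomology that is visible in birational geometry. Let $V$ be a faithful complex representation of $G$. The image $H^i_s(G)$ of $H^i(G,\Q/\Z)$ in the Galois cohomology of the field $\C(V)^G$ does not depend on $V$. Following Bogomolov \cite{Bo92}, it is called the \emph{stable cohomology} of $G$. One says that $H^i_s(G)$ is \emph{detected by abelian subgroups} if the restriction map $H^i_s(G)\to\prod_A H^i_s(A)$, with $A$ abelian, is injective.

Unramified classes of positive degree, which obstruct the stable rationality of $V/G$, lie in the kernel of this map. In degree two they make up the whole kernel \cite{Bo87}, which is the \emph{Bogomolov multiplier} $B_0(G)$. Bogomolov, Petrov and Tschinkel conjectured that finite simple groups have no unramified cohomology in positive degree \cite{BPT}. Several results in this direction establish the stronger property of detection. Bogomolov and B\"ohning proved it in all degrees for the alternating groups \cite{BB1}, and for iterated wreath products of the kind that occur as Sylow subgroups of groups of Lie type \cite{BB2}. Kunyavski\u\i\ proved it in degree two for every finite simple group \cite{Ku}. (For the analogous kernels in ordinary cohomology, see \cite{KT}.)

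The next question is whether detection holds for all finite simple groups in degree three. In this paper we give a negative answer. The counterexample is the Monster $\MM$, and the class comes from its action on the moonshine module. That action has an \emph{anomaly} $\omega\in H^3(\MM,\Q/\Z)$. Johnson-Freyd showed that $\omega$ has order $24$ and is not a Chern class \cite{JF}. We show that all of this order survives in stable cohomology at the prime $2$, while abelian subgroups see only order $12$.

\section{Results}\label{results}

Conjugacy classes of $\MM$ are named as in \cite{At}. We begin with a statement in degree two.

\begin{thm}\label{cent}
Let $g\in\MM$ belong to the class $8D$ and let $G=C_\MM(g)$. Let $w\in H^2(G,\Q/\Z)$ be the class obtained by pulling back the extension $Co_0\to Co_1$ along
$$G\subset C_\MM(g^4)=2^{1+24}.Co_1\to Co_1 .$$
Then $w$ is a nonzero element of $B_0(G)$.
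\end{thm}

By \cite{Bo87} this gives

\begin{corol}
The field of invariants of a faithful complex representation of $C_\MM(g)$ is not stably rational.
\end{corol}

Our main result rests on Theorem \ref{cent}.

\begin{thm}\label{main}
Let $\omega\in H^3(\MM,\Q/\Z)$ be the moonshine anomaly.

{\rm(i)} The class $12\omega$ restricts to zero on every abelian subgroup of $\MM$.

{\rm(ii)} The image of $12\omega$ in $H^3_s(\MM)$ is nonzero.
\end{thm}

\begin{corol}\label{least}
The least degree in which the stable cohomology of a finite simple group can fail to be detected by abelian subgroups is three. For the Monster, detection fails in degree three with coefficients in $\Z/2$ as well as in $\Q/\Z$.
\end{corol}

\begin{rem}
The number $12$ cannot be lowered in (i), since $\omega$ has order $4$ on a cyclic group generated by an element of class $8F$, and order $3$ on one generated by an element of class $3C$. The proof of (ii) shows that $12\omega$ is ramified, with residue $w$. So the theorem does \emph{not} decide the conjecture of \cite{BPT}, or Noether's problem, for the Monster. It does rule out proving the former by detection.
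\end{rem}

Group-theoretic notation follows \cite{At}. We use published tables, quoted in the next section, but no new machine computation.

\section{Preliminaries}\label{sec:pre}

We list here the facts on which the proofs rely. For a finite group $P$ and $i>0$ we write $H^i(P)$ for $H^i(P,\Q/\Z)=H^i(P,\C^*)$. Classes are written additively and their values multiplicatively.

\subsection{Cohomology}\label{sec:coh}

\begin{enumerate}
\item For $x$ central in $P$, pull back along $\Z\times P\to P$, $(n,p)\mapsto x^np$, and take the slant product with the generator of $H_1(\Z)$. This defines $\iota_x\colon H^3(P)\to H^2(P)$, with $\iota_{xx'}=\iota_x+\iota_{x'}$.

For pairwise commuting $x,h,k$, let $\alpha(x,h,k)\in\C^*$ be the value of a class $\alpha$ of degree three on the $3$-torus that they define. This function is alternating and multiplicative in each variable. It equals the commutator of lifts of $h$ and $k$ to the central extension $\iota_x\alpha$.

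\item Let $A$ be abelian, with character group $\widehat A$. There is an exact sequence
$$0\to\Sym^2\widehat A\to H^3(A)\to\Hom(\Lambda^3A,\C^*)\to0 .$$
The first map is the product of Chern classes in $H^4(A,\Z)=H^3(A)$, and the second is evaluation on $3$-tori. An element of $\Sym^2\widehat A$ that vanishes on all cyclic subgroups is zero. For a $p$-group with basis $e_i$, this is seen by restricting to the subgroups $\langle e_i\rangle$ and $\langle e_ie_j\rangle$.

\item The map $H^2(P)\to H^2_s(P)$ is injective. A class of degree two lies in $B_0(P)$ if and only if commuting elements of $P$ have commuting lifts to the corresponding central extension \cite{Bo87}.

\item \emph{Let $\alpha\in H^3(G)$, let $P\subset G$, and let $x$ be central in $P$. If $\iota_x(\alpha|_P)\ne0$, then the image of $\alpha$ in $H^3_s(G)$ is nonzero and ramified.}

This is the usual description of residues (cf.\ \cite{Bo92}, \cite{Pe}), and we recall the argument. Let $K_0$ be the field of invariants of a faithful representation of $P$, with its homomorphism $\rho\colon\Gamma_{K_0}\to P$. Put $K=K_0((t))$, so that $\Gamma_K=\widehat\Z\times\Gamma_{K_0}$. Map $\Gamma_K$ to $G$ by $(n,\sigma)\mapsto x^n\rho(\sigma)$. The pullback of $\alpha$ has residue $\pm\rho^*\iota_x(\alpha|_P)$, which is nonzero by (3).

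The twist of $V$ by this homomorphism is a vector space over $K$. Since $K$ has infinite transcendence degree over $\C$, that space has a point which is generic over $\C$. Such a point gives an embedding $\C(V)^G\subset K$ under which the generic torsor induces our homomorphism. The assertion follows.
\end{enumerate}

\subsection{Moonshine}\label{sec:moon}

\begin{enumerate}
\item \emph{Twisted modules.} For $x\in\MM$ the moonshine module $V^\natural$ has a unique simple $x$-twisted module $V(x)$ \cite{DLM}. The centralizer of $x$ acts on it projectively, commuting with $L_0$, and $x$ acts as $e^{\pm2\pi iL_0}$. Let $W(x)$ denote the subspace on which $L_0=1$.

\item \emph{The anomaly.} For a solvable subgroup $H\subset\MM$, the modules of $(V^\natural)^H$ form the Drinfeld centre of the category of $H$-graded vector spaces with associator $\omega|_H$; see \cite{CM}, \cite{Ki}, \cite{DNR}. Hence, if $x$ is central in $H$, the projective representation of $H$ on $V(x)$ has class $\iota_x(\omega|_H)$, up to a sign convention which plays no role below. If $x$ has Conway--Norton symbol $n|h+\cdots$, then $\omega|_{\langle x\rangle}$ has order $h$. The class $\omega$ has order $24$ \cite{JF}.

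\item \emph{Modularity.} Let $T_x$ be the McKay--Thompson series of $x$, and let $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$. For a lift of $x^d$ of finite order, the trace of $x^dq^{L_0-1}$ on $V(x^c)$ equals $T_x\bigl(\frac{a\tau+b}{c\tau+d}\bigr)$ up to a root of unity \cite{DLM}, \cite{EMS}.

For a product $f=\prod\eta(\delta\tau)^{r_\delta}$ of weight zero, the leading term of $f\bigl(\frac{a\tau+b}{c\tau+d}\bigr)$ is a root of unity times
\begin{equation}\label{eq:eta}
\prod_\delta\Bigl(\frac{(c,\delta)}{\delta}\Bigr)^{r_\delta/2}q^{\,e},\qquad e=\frac1{24}\sum_\delta r_\delta\frac{(c,\delta)^2}{\delta}.
\end{equation}

\item \emph{The series} \cite{CN}, \cite{Bor}. Every class of $2$-power order has $h\le4$. If $T_x$ is invariant under its Fricke involution, the lowest eigenspace of $V(x)$ has dimension one. The remaining nontrivial classes of $2$-power order are the first seven in the table below. In the table, $\delta^{r}$ stands for $\eta(\delta\tau)^r$.
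$$
\begin{array}{lll@{\qquad}lll}
2B&h=1&1^{24}/2^{24}+24&8F&h=4&4^6/8^6\\
4C&h=1&1^8/4^8+8&16B&h=1&1^2\,8/(2\cdot16^2)+2\\
4D&h=2&2^{12}/4^{12}&6C&h=1&1^63^6/(2^66^6)+6\\
8D&h=2&2^4/8^4&12E&h=1&1^23^2/(4^212^2)+2\\
8E&h=1&1^44^2/(2^28^4)+4&24D&h=2&2\cdot6/(8\cdot24)
\end{array}
$$
By (3), $W(x)$ has dimension $24,8,4,2$ for $x$ in $2B,4C,8E,16B$ respectively.

\item \emph{Powers and centralizers} \cite{At}. The classes in the table are rational. We have
$$8D^2=4C,\quad 8F^2=4D,\quad 4C^2=2B,\quad 24D^3=8D,\quad 24D^2=12E,\quad 12E^2=6C.$$
The centralizers of elements of $8D$ and $24D$ have orders $2^{19}\cdot45$ and $2^8\cdot9$ respectively.
\end{enumerate}

\subsection{Finite groups}\label{sec:fin}

\begin{enumerate}
\item \emph{The involution centralizer} \cite{FLM}. Let $\Lambda$ be the Leech lattice and let $z\in2B$. Then $C_\MM(z)=Q.Co_1$, where $Q=2^{1+24}$ and $Q/\langle z\rangle=\Lambda/2\Lambda$. Commutators and squares in $Q$ are given by the forms $(u,v)$ and $(v,v)/2$ modulo $2$. The projective action of $C_\MM(z)$ on $W(z)$ is the action of $Co_1$ on $\Lambda\otimes\C$.

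\item \emph{The Conway group} \cite{At}, \cite{CS}, \cite{Ko}. Elements of order $3$ in $Co_0$ have trace $6$, $0$, $-3$ or $-12$ on $\Lambda$. An element $\gamma$ with $\gamma^4=1$ and trace $4$ has Frame shape $1^42^24^4$. Its eigenvalues $1,-1,i,-i$ therefore have multiplicities $10,6,4,4$. Its fixed lattice $\Lambda^\gamma$ has discriminant group $(\Z/2)^2\times(\Z/4)^4$ \cite{BLS}.

The sublattice on which $\gamma^2=-1$ is $\sqrt2E_8$. Its pointwise stabilizer $E$ is extraspecial of order $2^9$, has centre $\langle-\gamma^2\rangle$, and acts irreducibly on the orthogonal complement, which has dimension $16$.

\item \emph{Subgroups of $GL(4,\C)$.} Let $\Pi=\mu_4\circ2^{1+4}\subset GL(4,\C)$. The centralizer in the Weyl group of $E_8$ of an element with square $-1$ acts on the $i$-eigenspace as the reflection group $G_{31}=\Pi.S_6$ \cite{Sp}, \cite{LT}.

If an element $t$ of finite order normalizes $\Pi$ and has order $3$ modulo scalars, then it has exactly $|\tr t|^2$ fixed points on $\Pi/\mu_4$. To see this, compute the trace of conjugation by $t$ on the matrix algebra, which has a basis indexed by $\Pi/\mu_4$.

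\item \emph{The group $A_6$.} Its Schur multiplier has order $6$. It has no faithful linear representation of degree $4$, no nontrivial projective representation of degree $2$, and no proper subgroup of index less than $6$. More generally, it is not a section of a finite subgroup of $PGL(2,\C)$.

Its irreducible modules over $\F_2$ have dimensions $1,4,4,16$. An element of order $3$ has a fixed space of dimension $2$ on one of the $4$-dimensional modules and of dimension $0$ on the other. On both of them $A_6$ is transitive on nonzero vectors. Hence neither carries a nonzero invariant quadratic form.

There are two transitive actions of $A_6$ on six points. An element of order $3$ has fixed points in exactly one of them, and so does a four-group. Every abelian $2$-subgroup of $A_6$ is cyclic or a four-group.

Finally, suppose that $H$ is an extension of $A_6$ or $S_6$ by a normal $2$-subgroup. Let $O^2(H)$ be the subgroup generated by the elements of odd order. Then every nontrivial quotient of $O^2(H)$ has $A_6$ as a composition factor.
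\end{enumerate}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{cent}]
Put $y=g^2\in4C$ and $z=g^4\in2B$. By \ref{sec:moon}(5) there is an element $s\in G$ of order $3$ with $gs\in24D$. Then $ys\in12E$ and $zs\in6C$.

Let $R=G\cap Q$, and let $\Gt\subset Co_0$ be the preimage of $G/R\subset Co_1$. By \ref{sec:fin}(1), $w$ is the class of the projective representation of $G$ on $W(z)$. Clearly $2w=0$.

We first read off some traces from \ref{sec:moon}(3) and formula \eqref{eq:eta}. Each column below gives the absolute value of a trace, together with the series and the pair $(c,d)$ that compute it.
\begin{equation}\label{eq:tr}
\begin{array}{l|ccccccc}
\text{space}&W(z)&W(z)&W(z)&W(z)&W(y)&W(y)&W(y)\\
\text{element}&g&s&ys&gs&g&s&gs\\
\text{series}&8D&6C&12E&24D&8D&12E&24D\\
(c,d)&(4,1)&(3,4)&(6,1)&(12,1)&(2,1)&(9,4)&(18,1)\\ \hline
|\tr|&4&6&\le6&2&0&2&0
\end{array}
\end{equation}
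In the third column the eta product has constant term of absolute value $4$, and the series is this product plus $2$.

Let $\gamma\in\Gt$ lift $g$. Then $\gamma^4=\pm1$. If $\gamma^4=-1$, the trace of $\gamma$ would be zero, contrary to \eqref{eq:tr}. So $\gamma^4=1$, and we choose the sign of $\gamma$ so that $\tr\gamma=4$. By \ref{sec:fin}(2), the eigenspaces of $\gamma$ for $1,-1,i,-i$ give a decomposition
$$\Lambda\otimes\C=X_{10}\oplus X_6\oplus X_4\oplus\overline X_4 ,$$
where the subscripts are the dimensions. Since $\gamma$ is not conjugate to $-\gamma$, it is central in $\Gt$. So $\Gt$ preserves the four summands.

\begin{lemm}\label{traces}
The lift $\st\in\Gt$ of $s$ of order $3$ has traces $1,3,1$ on $X_{10},X_6,X_4$.
\end{lemm}

\begin{proof}
Call these traces $t_{10},t_6,t_4$. The space $X_4$ is defined over $\Q(i)$, so $t_4$ is rational and lies in $\{4,1,-2\}$. By \eqref{eq:tr} and \ref{sec:fin}(2) we have $\tr\st=6$. Therefore $\tr(\gamma^2\st)=6-4t_4$, and the bound in \eqref{eq:tr} forces $t_4=1$. It follows that $t_{10}+t_6=4$.

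Next, $t_{10}-t_6=\tr(\gamma\st)=\pm2$. This integer is congruent to $\tr\gamma=4$ modulo $3$, so it equals $-2$.
\end{proof}

The next observation will be applied twice.

\begin{lemm}\label{six}
Let $H$ be a finite group with a normal elementary abelian subgroup $A$ of order $32$, and let $c\in A$ be a central involution of $H$. Suppose that $H$ acts on $A$ through a quotient $A_6$, and acts nontrivially on $A/\langle c\rangle$. Let $M$ be a representation of $H$ whose restriction to $A$ is the sum of the $16$ characters that are nontrivial on $c$. Suppose that $M$ has a subrepresentation $X$ of dimension $6$.

Then the six eigenlines of $A$ in $X$ are permuted transitively by $A_6$, and $[A,H]=A$.
\end{lemm}

\begin{proof}
The $16$ characters form an affine space under the dual of $A/\langle c\rangle$. If $A_6$ fixed one of them, it would be transitive on the other $15$, and $X$ could not exist. So every orbit has length at least $6$, which proves the first claim.

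The subgroup $[A,H]$ maps onto $A/\langle c\rangle$. If it did not contain $c$, it would be the kernel of a fixed character.
\end{proof}

\begin{lemm}\label{structure}
{\rm(a)} $G/O_2(G)\cong A_6$.

{\rm(b)} The space $X_6$ is a sum of six lines, permuted transitively by $\Gt$ through this quotient, and $s$ fixes some of them.

{\rm(c)} $-1\in[\Gt,\Gt]$.

{\rm(d)} $R=[R,G]$.
\end{lemm}

\begin{proof}
By \ref{sec:fin}(2) and (3), the action on $X_4$ gives a homomorphism $\Gt\to G_{31}$ whose kernel lies in $E$. It induces a homomorphism $\pi\colon G\to S_6$ whose kernel is a $2$-group. Since $45$ divides $|G|$, the image of $\pi$ is $A_6$ or $S_6$.

\smallskip
\emph{Step 1: the order of $R$.} Let $\Lambda_\gamma$ be the orthogonal complement of $\Lambda^\gamma$ in $\Lambda$. As $\Lambda$ is unimodular, $(1-\gamma)\Lambda=(1-\gamma)\Lambda_\gamma^*$. This subgroup has index $\det(1-\gamma\,|\,\Lambda_\gamma)=2^{10}$ in $\Lambda_\gamma^*$. By \ref{sec:fin}(2), so does $\Lambda_\gamma$. Hence $H^1(\langle\gamma\rangle,\Lambda)=\Lambda_\gamma/(1-\gamma)\Lambda=0$, and the fixed space of $\gamma$ on $\Lambda/2\Lambda$ is
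$$F=\Lambda^\gamma/2\Lambda^\gamma .$$
It has dimension $10$. By Lemma \ref{traces}, the fixed space of $s$ in $F$ has dimension $4$.

The subspace $F_0=R/\langle z\rangle$ is the kernel of the homomorphism $F\to\langle z\rangle$ given by the commutator with $g$. So for some $\epsilon\in\{0,1\}$ we have
$$|R|=2^{10+\epsilon},\qquad |C_R(s)|=2^{4+\epsilon}.$$

\smallskip
\emph{Step 2: proof of {\rm(a)}.} Let $Z=\langle-1,\gamma\rangle$, a central subgroup of $\Gt$ of order $8$. Put $\overline G=\Gt/Z=G/R\langle g\rangle$. By \ref{sec:moon}(5) and coprime action,
$$|\overline G|=2^{7-\epsilon}\cdot45,\qquad |C_{\overline G}(s)|=2^{2-\epsilon}\cdot9 .$$
Let $U$ be the kernel of $\overline G\to S_6$. Its order is $2^{4-\epsilon}$ if $\pi(G)=A_6$, and $2^{3-\epsilon}$ if $\pi(G)=S_6$.

Suppose that $|U|\le8$. Then $U$ has no automorphism of order $5$, so $O^2(\overline G)$ centralizes $U$. The centralizer of $\pi(s)$ has order $9$ in $A_6$ and $18$ in $S_6$. In both cases we get $|C_{\overline G}(s)|=2^{4-\epsilon}\cdot9$, which is false.

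Therefore $|U|=16$, $\epsilon=0$ and $\pi(G)=A_6$. This proves (a). Moreover $|C_U(s)|=4$. So $s$ acts nontrivially on $U$, and $U$ is the irreducible $4$-dimensional module on which $s$ has a $2$-dimensional fixed space. Call the other $4$-dimensional module $U'$.

\smallskip
\emph{Step 3: proof of {\rm(b)}.} Let $N=O_2(\Gt)$, so that $N/Z=U$. The action on $X_4$ maps $N$ into $\Pi$ and maps $Z$ onto $\mu_4$. By Lemma \ref{traces} and \ref{sec:fin}(3), $s$ has no nonzero fixed point on $\Pi/\mu_4$. So the equivariant map $U\to\Pi/\mu_4$ is zero, and $N$ acts on $X_4$ by scalars.

It follows that $N=ZA$, where $A$ is the kernel of the action of $N$ on $X_4$. We have $A\subset E$ and $A/\langle-\gamma^2\rangle\cong U$. Squaring in $E$ defines an invariant quadratic form on $U$, which must vanish. Thus $A$ is elementary abelian of order $32$, and it is central in $N$.

The character of $E$ on $X_{10}\oplus X_6$ vanishes outside the centre of $E$. So Lemma \ref{six} applies with $c=-\gamma^2$ and $X=X_6$. It gives the six lines, and it gives $A=[A,\Gt]$. Since $\st$ has nonzero trace on $X_6$, it fixes some of the lines.

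\smallskip
\emph{Step 4: proof of {\rm(c)}.} The group $\Gt/A$ is a central extension of $A_6$ by $\mu_4$, and it acts faithfully on $X_4$. Its derived subgroup cannot be isomorphic to $A_6$, so it contains the scalar $-1$. Since $A\subset[\Gt,\Gt]$, we get $-1\in[\Gt,\Gt]$.

\smallskip
\emph{Step 5: proof of {\rm(d)}.} The module $F$ has dimension $10$, and $s$ has a $4$-dimensional fixed space in it. So its composition factors are $U$, $U'$ and two trivial modules. By \ref{sec:fin}(2), the radical $J$ of the bilinear form on $F$ has dimension $6$. The quotient $F/J$ has dimension $4$ and is therefore irreducible. The hyperplane $F_0$ maps onto $F/J$. Hence $R$ is nonabelian and $z\in[R,G]$.

Suppose that $[F_0,G]\ne F_0$. Then $F_0$ has a submodule $F_1$ with composition factors $U$ and $U'$. It maps onto $F/J$, and $F_1\cap J$ is irreducible of dimension $4$. The quadratic form $(v,v)/2$ vanishes on $F_1\cap J$, being invariant. It therefore descends to an invariant quadratic form on $F_1/(F_1\cap J)=F/J$. That form is nonzero because its polarization is nondegenerate. This contradicts \ref{sec:fin}(4).
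\end{proof}

\emph{The class $w$ is nonzero.} Let $\widehat G$ be the fibre product of $\Gt$ and $G$ over $G/R$. If $w=0$, then $\widehat G$ has a linear character which is nontrivial on $(-1,1)$. By Lemma \ref{structure}(d) this character is trivial on $1\times R$, so it descends to $\Gt$. This contradicts Lemma \ref{structure}(c).

\medskip
\emph{The class $w$ lies in $B_0(G)$.} Suppose not. Since $2w=0$, there are commuting $2$-elements $h,k\in G$ whose lifts anticommute on $W(z)$. Put $\zeta=\omega(g,h,k)$. By \ref{sec:moon}(2) we have $\zeta^4=\omega(z,h,k)=-1$. So the lifts of $h$ and $k$ to $W(y)$ have commutator $\zeta^{\pm2}=\pm i$. We use $W(y)$ to construct a second set of six lines.

The space $W(y)$ has dimension $8$. A lift of $g$ to it has scalar square by \ref{sec:moon}(1), and trace zero by \eqref{eq:tr}. So this lift has two eigenspaces of dimension $4$. Let $Y$ be one of them.

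The commutator with this lift is a character of $G$ with values in $\{\pm1\}$. On a $2$-element $t$ it takes the value $\omega(y,g,t)=\omega(g,g,t)^2=1$. So the character is trivial, and $G$ acts projectively on $Y$. The last two columns of \eqref{eq:tr} give
\begin{equation}\label{eq:Y}
|\tr(s\,|\,Y)|=1 .
\end{equation}
Let $H\subset SL(Y)$ be the preimage of the image of $G$ in $PGL(Y)$. By \eqref{eq:Y}, $s$ does not act as a scalar. So $H/O_2(H)$ is identified with $G/O_2(G)=A_6$.

\begin{lemm}\label{second}
We have $O_2(H)\cong\Pi$. The space $\Lambda^2Y$ is a sum of six eigenlines of $O_2(H)$, with eigenvalues $\pm1$. They are permuted transitively by $A_6$, and $s$ fixes none of them.
\end{lemm}

\begin{proof}
Two elements of $H$ have commutator $\pm i$, so $H$ is irreducible on $Y$. It is also primitive. Otherwise $O^2(H)$ would, by \ref{sec:fin}(4), preserve each block of a system of imprimitivity and act trivially on it.

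Hence every abelian normal subgroup of $H$ consists of scalars. By P.~Hall's theorem \cite[Theorem 5.4.9]{Go}, $O_2(H)=\mu_4\circ2^{1+2m}$ with $m\le2$. If $m=0$, then $H$ is a central extension of $A_6$ in which $i$ is a commutator. This is impossible, as the Schur multiplier of $A_6$ has order $6$. If $m=1$, then $H$ preserves a decomposition $Y=\C^2\otimes\C^2$. So $O^2(H)$ maps trivially to $PGL(2,\C)^2$, contrary to \eqref{eq:Y}. Thus $m=2$ and $O_2(H)\cong\Pi$.

By \eqref{eq:Y} and \ref{sec:fin}(3), $s$ has no nonzero fixed point on $\Pi/\mu_4$. The group $\Pi/\{\pm1\}$ is elementary abelian of order $32$. The character of $\Pi$ on $Y\otimes Y$ vanishes outside $\mu_4$. So Lemma \ref{six} applies to $H/\{\pm1\}$, with $M=Y\otimes Y$ and $X=\Lambda^2Y$.

The element $s$ fixes exactly one of the $16$ characters occurring in $M$. The number of lines it fixes in $\Lambda^2Y$ is a multiple of $3$, so this number is zero.
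\end{proof}

Lemmas \ref{structure}(b) and \ref{second} exhibit two transitive actions of $A_6$ on six lines, one in $X_6$ and one in $\Lambda^2Y$. The element $s$ shows that they are inequivalent. The lifts of $h$ and $k$ anticommute on $X_6$ and also on $\Lambda^2Y$, so they have no common eigenline in either space. Thus the abelian $2$-group $D=\langle\pi(h),\pi(k)\rangle$ has no fixed point in either action. By \ref{sec:fin}(4), $D$ is not a four-group, so it is cyclic.

After changing the pair $(h,k)$ by an element of $SL(2,\Z)$, which does not alter the commutators, we may assume that $\pi(k)=1$. A lift of $k$ to $H$ then lies in $O_2(H)$, and it has eigenvalues $\pm1$ on $\Lambda^2Y$. On this space it is conjugate to its negative. So $-1$ occurs three times as an eigenvalue, and the determinant is $-1$. But $SL(Y)$ acts on $\Lambda^2Y$ with determinant $1$. This contradiction proves the theorem.
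\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Since $12\omega$ has order $2$, it suffices to consider abelian $2$-subgroups. The main point is the following.

\begin{lemm}\label{triples}
For any three pairwise commuting $2$-elements of $\MM$ we have $\omega(x_1,x_2,x_3)^4=1$.
\end{lemm}

\begin{proof}
Suppose that the order of $\zeta=\omega(x_1,x_2,x_3)$ is divisible by $8$. Let $\phi\colon\Z^3\to\MM$ be the homomorphism defined by the triple. Complete a primitive vector $v$ to a basis $v,v',v''$, and put $x=\phi(v)$. Then $\omega(x,\phi(v'),\phi(v''))=\zeta^{\pm1}$, so the order of $x$ is divisible by $8$.

The lifts of $\phi(v')$ and $\phi(v'')$ have commutator $\zeta^{\pm1}$ on every eigenspace of $L_0$ in $V(x)$. Taking determinants, we see that all these eigenspaces have dimension divisible by $8$. By \ref{sec:moon}(4), this excludes the Fricke classes and the classes $8E$ and $16B$. So $x$ lies in $8D$ or $8F$, for every primitive $v$. In particular, $\zeta^8=1$ and the image of $\phi$ is isomorphic to $(\Z/8)^3$.

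If some such $x$ lies in $8D$, then $\phi(v')$ and $\phi(v'')$ commute in $C_\MM(x)$. Their lifts to $W(x^4)$ have commutator $\zeta^4=-1$. This contradicts Theorem \ref{cent}.

So every such $x$ lies in $8F$. Then all elements of order $4$ in $B=\phi(2\Z^3)\cong(\Z/4)^3$ lie in $4D$. The value of $\omega$ on the basic triple of $B$ is $\zeta^8=1$. By \ref{sec:coh}(2), $\omega|_B$ is therefore a quadratic form $f\colon(\Z/4)^3\to\Z/4$.

The value of $f$ at a primitive vector is the restriction of $\omega$ to the subgroup which that vector generates. This value is $2$, because $4D$ has $h=2$. Hence all coefficients of $f$ are even, and $f/2$ is a quadratic form on $\F_2^3$ with no nontrivial zero. No such form exists.
\end{proof}

Now let $A$ be an abelian $2$-subgroup of $\MM$. By Lemma \ref{triples} and \ref{sec:coh}(2), the class $4\omega|_A$ lies in $\Sym^2\widehat A$. It vanishes on every cyclic subgroup, since $h\le4$ for $2$-elements. By \ref{sec:coh}(2) again, it is zero.

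\smallskip
(ii) Let $g\in8D$, and let $P$ be a Sylow $2$-subgroup of $G=C_\MM(g)$. It contains $g$ as a central element. By \ref{sec:coh}(1) and \ref{sec:moon}(2),
$$\iota_g(12\,\omega|_P)=3\,\iota_{g^4}(\omega|_P)=w|_P .$$
The class $w$ has order $2$ by Theorem \ref{cent}, and $P$ has odd index in $G$. So $w|_P\ne0$, and \ref{sec:coh}(4) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{least}]
In degree one, cyclic subgroups detect everything. In degree two, detection for simple groups is the theorem of \cite{Ku}. In degree three it fails by Theorem \ref{main}.

Since $12\omega$ has order $2$, it is the image of a class $\xi\in H^3(\MM,\Z/2)$, and $\xi$ is stably nonzero. For every field $K\supset\C$, the map $H^3(K,\Z/2)\to H^3(K,\Q/\Z)$ is injective by the Merkurjev--Suslin theorem \cite{GS}. So the restriction of $\xi$ to each abelian subgroup is stably zero.
\end{proof}

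\end{document}
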